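\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\AGM}{AGM}
\newcommand{\CSG}{\textup{\textsc{Csg}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{Branching Concurrent Stochastic Games\\ Reduce to Finite-State Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that branching adds nothing to the complexity of solving concurrent
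stochastic games exactly. For Branching Concurrent Stochastic Games (BCSGs),
comparing the extinction or reachability value with a threshold, and deciding
whether the extinction value is 1, are polynomial-time equivalent to the
threshold problem for \emph{finite-state} concurrent reachability games.
The threshold, limit-sure and almost-sure problems for all parity objectives on
branches reduce in polynomial time to that same problem. We also prove that
BCSGs are determined for all Borel objectives on branches.
\end{abstract}

\section{Introduction}

A \emph{Branching Concurrent Stochastic Game} (BCSG) is played on a population
of objects of finitely many types. At each object two players pick actions
simultaneously, and the pair of actions fixes the distribution of the object's
offspring. The population can grow without bound, so the game has infinitely
many states. When every object has exactly one child we recover the
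finite-state concurrent games of \cite{Everett57,deAHK07}.

Two objectives have been studied for BCSGs: \emph{extinction} of the population,
by Etessami and Yannakakis \cite{EY08}, and \emph{reachability} of a target
type, by Etessami, Martinov, Stewart and Yannakakis \cite{EMSY}. The latter
paper solves the qualitative reachability problems in polynomial time. For the
quantitative problems, and for deciding whether the extinction value is 1, these
papers give a PSPACE upper bound. Their lower bounds all come from one
finite-state problem, which we call \CSG: is the value of a given finite-state
concurrent reachability game at least a given rational number? This leaves a
basic question: how much harder does branching make the games?

We show that it makes them no harder, and that this remains true for far more
general objectives. Call the players Eve and Adam, and let $W$ be a set of
infinite sequences of types. Eve wants the family tree to have \emph{some}
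infinite branch in $W$, and Adam wants \emph{all} infinite branches to avoid
$W$. Reachability and extinction are the simplest cases. A parity condition $W$
can express, for example, that every thread of a process-spawning system meets
an $\omega$-regular specification. Our results are the following.

\begin{enumerate}
\item The threshold problems for extinction and for reachability, and the
limit-sure extinction problem, are P-time many-one equivalent to \CSG\
(Theorem~\ref{thm:equiv}).
\item For parity objectives, with any number of priorities, the threshold problem
and the limit-sure and almost-sure problems of both players are decidable in
P-time with an oracle for \CSG\ (Theorems~\ref{thm:parity} and~\ref{thm:as}).
In particular they lie in $\exists\real\cap\forall\real$.
\item For every Borel $W$ the game has a value, and both players have
$\epsilon$-optimal strategies that look only at the ancestry of each object
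(Theorem~\ref{thm:det}). Martin's theorem \cite{Martin98} does not give this
directly, because Eve's winning set of plays is analytic and in general not
Borel. For parity objectives the value is a nested fixed point of the natural
minimax equations (Theorem~\ref{thm:nested}).
\end{enumerate}

The obstacle to such a reduction is that a finite-state game can only
\emph{average}: its equations are nonexpansive in the maximum norm. Branching
\emph{amplifies}: two objects are nearly twice as likely to succeed as one, when
success is rare. The equations of a BCSG do become nonexpansive after taking
logarithms of Eve's values, but they are then transcendental, and an exact
comparison needs exponentially many bits of accuracy. We show that a
finite-state game of polynomial size can simulate the logarithmic equations to
this accuracy. It stores the logarithms as tiny deviations of its values from
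$1/2$, and it evaluates the logarithm by running Gauss's
arithmetic--geometric mean iteration on $2\times2$ matrix games.

\medskip
\noindent{\bf Related Work.}
Asadi and Chatterjee \cite{AC26} recently showed that \CSG\ is PosSLP-hard and
lies in $\exists\real\cap\forall\real$. Asadi, Chatterjee, Ibsen-Jensen and
Totzke \cite{ACIT26} showed that values of finite-state concurrent games can be
approximated in P-time, using a search procedure of OpenAI \cite{OAI26}. The
reduction from \CSG\ to limit-sure extinction is due to \cite{EY08}; ours goes
in the other direction.

Parity and LTL objectives on branches have been studied for branching processes
without players \cite{CDK12,KSW21}. Mio \cite{Mio12} proved determinacy and a
fixed point characterization for turn-based branching games with parity
conditions, in which a strategy sees only the ancestry of an object. His games
also allow conjunctive branching, which we do not treat. His proof used
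Martin's Axiom, which was removed in \cite{GMMS17}. For general regular tree
objectives, games of that kind need not be determined and their values are
undecidable \cite{PS16}.

We borrow several ideas. The auxiliary game of Section~\ref{sec:values} adapts
that of Martin \cite{Martin98,MS98}, and Lemma~\ref{lem:game} is a variant of
the fixpoint game of \cite{BKMP19}. Logarithmic coordinates are standard in
nonlinear Perron--Frobenius theory \cite{LN12}. Computing logarithms by the
arithmetic--geometric mean goes back to Salamin and Brent (see \cite{BB87}).
Doubly-exponentially small quantities in concurrent games appear in
\cite{HKM09}, and iterated discounting for parity conditions in \cite{dAHM03}.
Black-box evaluation of Boolean nested fixed points with polynomially many
queries is from \cite{NF26}. The ``queen'' of Section~\ref{sec:as} comes from
the almost-sure strategies of \cite{EMSY}.

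\medskip
\noindent{\bf On what remains open.}
We do not determine the complexity of \CSG\ itself, for instance whether it lies
in $\mathrm{P}^{\mathrm{PosSLP}}$. Also, our reductions do not preserve
approximation: they encode the answer in a doubly-exponentially small deviation
from $1/2$, which the algorithm of \cite{ACIT26} cannot resolve in P-time.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:background} contains definitions. Section~\ref{sec:values}
proves determinacy and the fixed point characterization. Section~\ref{sec:sim}
gives the simulation by finite-state games, and can be read independently of
Section~\ref{sec:values}. Sections~\ref{sec:ext}, \ref{sec:parity}
and~\ref{sec:as} give the reductions for extinction and reachability, for parity
values, and for almost-sure winning.

\section{Background}\label{sec:background}

\begin{definition}
A \textbf{Branching Concurrent Stochastic Game (BCSG)} has a set
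$[n]=\{1,\dots,n\}$ of types and, for each type, a finite non-empty set of
actions for Eve and one for Adam. For each type $i$ and each pair of actions
$(a,b)$ it has a finite set $R(i,a,b)$ of rules. A rule $r$ has a rational
probability $p_r>0$ and an offspring vector $\alpha_r\in\mathbb{N}^n$, both
given in binary. The probabilities in each $R(i,a,b)$ sum to $1$.
\end{definition}

A play starts from a finite population. In each generation the two players
simultaneously choose an action for every object. Then, independently for each
object, a rule $r$ is drawn, and the object is replaced by $(\alpha_r)_j$
children of each type $j$, listed in a fixed order. A \emph{strategy} maps the
history of the whole play to a distribution on tuples of actions, one for each
current object.\footnote{In \cite{EMSY} this distribution must be a product over
the objects. Our results hold for that definition too: the winning strategies we
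construct have product form, and deterministic replies suffice against a fixed
strategy.} The \emph{lineage} of an object records its initial ancestor and, for
each step from there, the two actions, the rule and the position of the child. A
strategy is \emph{lineal} if it randomizes independently at each object, with a
distribution that depends only on the lineage.

Given a Borel set $W\subseteq[n]^\omega$, Eve wins a play if the sequence of
types along some infinite branch is in $W$. Otherwise Adam wins. Eve's winning
set is analytic, hence universally measurable. The game has a \emph{value} if the
sup-inf and the inf-sup of her winning probability agree. Adam's value is one
minus hers. A player wins \emph{limit-surely} if that player's value is $1$, and
\emph{almost-surely} if one strategy wins with probability $1$ against all
opposing strategies.

A \emph{parity objective} is given by priorities $\pr(i)\in\{0,\dots,d\}$, where
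we may assume $d\le 2n$. Here $W$ consists of the sequences in which the largest
priority occurring infinitely often is even. Any $\omega$-regular $W$, given by a
deterministic parity automaton, is brought to this form by storing the state of
the automaton in the type. If all priorities are $0$, then Adam's objective is
\emph{extinction}. For \emph{reachability}, let the target type have priority $2$
and reproduce itself forever, and give all other types priority $1$.

We write $\Val A$ for the minimax value of a matrix $A$, where the row player
maximizes. It is monotone and positively homogeneous, commutes with adding a
constant to all entries, and satisfies $\Val(-A^{\mathsf T})=-\Val A$. Maximum
and minimum are special cases. We often use the formula
\begin{equation}\label{eq:2x2}
\Val\begin{bmatrix}a&b\\c&e\end{bmatrix}=\frac{ae-bc}{a+e-b-c}
\qquad\text{if }\min(a,e)\ge\max(b,c)\text{ and }a+e>b+c .
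\end{equation}
With a BCSG we associate the continuous monotone map $f:[0,1]^n\to[0,1]^n$,
\[
f_i(y)=\Val\Big[\sum_{r\in R(i,a,b)}p_r\Big(1-\prod_j(1-y_j)^{(\alpha_r)_j}\Big)\Big]_{a,b}.
\]
This is the minimax probabilistic polynomial system of \cite{EMSY}, written in
the variables $y=1-x$. We write $\one_B$ for the indicator vector of a set $B$,
$\supp y=\{i\mid y_i>0\}$, and $\Pre(B)=\supp f(\one_B)$.

\begin{definition}\label{def:nested}
Let $h:[0,1]^n\to[0,1]^n$ be monotone, $T\subseteq[n]$ and $b\in[0,1]^n$. The
\textbf{nested solution} $\sol_h(T,b)\in[0,1]^n$ solves the equations
$y_i=h_i(y)$, $i\in T$, with the other coordinates fixed as in $b$. It is defined
recursively, starting from $\sol_h(\emptyset,b)=b$. If $D$ is the set of elements
of $T$ of largest priority, then $\sol_h(T,b)=\sol_h(T\setminus D,b[D:=y^*])$.
Here $y^*$ is the greatest fixed point (if that priority is even) or the least
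fixed point (if it is odd) of the monotone \textbf{outer map}
\[
y\longmapsto h_D\big(\sol_h(T\setminus D,\,b[D:=y])\big),\qquad y\in[0,1]^D .
\]
The same definition applies with $\{0,1\}$ in place of $[0,1]$. We write $\sol$
for $\sol_f$, and $\sol^\eta$ for $\sol_h$ with $h_i=\max(\eta,f_i)$, where
$0<\eta<1$.
\end{definition}

\begin{definition}
A \textbf{finite-state game} is a BCSG in which every rule produces exactly one
child, with two absorbing types $\top$ and $\bot$. Its types are called states,
and the row player wants to reach $\top$. The problem \CSG\ asks whether the
value at a given state is at least a given rational. A \textbf{solution} of the
game is any $z\in[0,1]^n$ with $z=f(z)$, $z(\top)=1$ and $z(\bot)=0$.
\end{definition}

The value vector of a finite-state game is a solution \cite{Everett57}. The
\emph{dual} game is obtained by exchanging the players, and exchanging $\top$
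with $\bot$. Its solutions are the vectors $\one-z$, for $z$ a solution of the
original game.

Throughout, a \emph{power of two} is a number $2^e$, represented by the integer
$e\in\mathbb{Z}$ in binary. Thus a P-time algorithm can handle powers of two that
are doubly-exponentially large or small.

\begin{definition}
A \textbf{monotone circuit} is a sequence of real-valued gates. Each gate is an
input, one of the constants $0,1,-1$, the sum of two earlier gates, an earlier
gate multiplied by a scalar, or $\Val$ of a matrix of earlier gates. A scalar is a
positive rational given in binary, or a power of two. The circuit is
\textbf{positive} if it does not use $-1$.
\end{definition}

A monotone circuit $C$ computes a nondecreasing function. Negating its constants
and transposing its matrices gives a monotone circuit for
$C^\circ(x)=-C(-x)$. If $C$ is positive, then replacing the constant $1$ by a new
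input $w_0$ gives a nondecreasing, positively homogeneous function
$\widehat C(w_0,w)$ with $\widehat C(1,y)=C(y)$. Hence
$C(\lambda y)\ge\lambda C(y)$ for $0<\lambda\le1$. It follows that a positive
circuit with positive outputs is nonexpansive on positive vectors in the metric
\[
\dist(y,y')=\max_j|\ln y_j-\ln y'_j| .
\]

\begin{proposition}\label{prop:circuit}
Given a BCSG, one can construct in P-time a positive circuit that computes $f$ on
$[0,1]^n$. In particular $f(\lambda y)\ge\lambda f(y)$ for $0<\lambda\le 1$, and
$\supp f(y)=\Pre(\supp y)$.
\end{proposition}
\begin{proof}
By (\ref{eq:2x2}), for $s,t\in[0,1]$ we have
\[
1-(1-s)(1-t)=\Val\begin{bmatrix}1&s\\t&s+t\end{bmatrix}.
\]
Repeated squaring with this gate computes $1-\prod_j(1-y_j)^{(\alpha_r)_j}$. The
remaining operations in $f$ are gates.
\end{proof}

\section{Values of BCSGs and nested fixed points}\label{sec:values}

A set of plays is \emph{closed} if every play outside it is known to be outside
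it after finitely many generations.

\begin{theorem}\label{thm:det}
For every BCSG and every Borel set $W$ there is a vector $v\in[0,1]^n$ such that,
from each initial population $\mu\in\mathbb{N}^n$, the game has the value
$1-\prod_i(1-v_i)^{\mu_i}$. Moreover, for every $\epsilon>0$, each player has a
lineal strategy and a closed set of plays, all won by that player, whose
probability against every opposing strategy is at least that player's value minus
$\epsilon$.
\end{theorem}
\begin{proof}
A lineage $h$ ending in type $i$ has finitely many successors $(a,b,r,k)$, where
$r\in R(i,a,b)$ and $k$ is the position of a child. For a labelling $u$ of these
successors by numbers in $[0,1]$, let
\[
F_h(u)=\Val\Big[\sum_{r\in R(i,a,b)}p_r\Big(1-\prod_k\big(1-u(a,b,r,k)\big)\Big)\Big]_{a,b}.
\]
Consider the following perfect-information game between Claimer and Challenger.
A position is a pair $(h,t)$ with $0<t\le1$. Claimer chooses $u$ with
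$F_h(u)>t$, and loses if there is none. Challenger chooses a successor $h'$ with
$u(h')>0$, and play moves to $(h',u(h'))$. Claimer wins an infinite play if its
sequence of types is in $W$. This game is determined, by Borel determinacy for
arbitrary move sets \cite[Theorem~20.5]{Kechris}. Let $v_i$ be the supremum of
the $t$ for which Claimer wins from an initial object of type $i$, with
$\sup\emptyset=0$. She wins for all $t<v_i$, and Challenger wins for all $t>v_i$.

\emph{Eve's strategy.} For each initial object with $v_i>0$, fix $t$ slightly
below $v_i$ and a winning strategy of Claimer. Every lineage that Challenger can
reach against this strategy gets the number in its position as its label. All
other lineages get the label $0$. Call this labelling $u$. Then $F_h(u)\ge u(h)$
for all $h$, and every infinite branch with only positive labels is in $W$.

At $h$, Eve plays optimally in the matrix defining $F_h(u)$. Let $Z_k$ be the
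product of $1-u(h)$ over generation $k$. Given the history and Adam's actions, the
objects reproduce independently, and the children of $h$ contribute a factor
with expectation at most $1-F_h(u)\le 1-u(h)$. So $\mathbb{E}Z_k\le Z_0$. If some
generation has no positive label, then $Z_k=1$ from then on. Hence the closed
event that every generation has a positive label has probability at least
$1-Z_0$. On this event Eve wins, by K\"onig's lemma.

\emph{Adam's strategy.} Choose numbers $\epsilon_h>0$, one for each lineage, with
sum at most $\epsilon/2$. We classify lineages as \emph{live} or \emph{lost}. A
live lineage $h$ comes with a partial play that follows a winning strategy of
Challenger and ends in the position $(h,u(h))$. A lost lineage has label $1$, and
its successors are lost. An initial object with $v_i<1$ is live, with a label
slightly above $v_i$. One with $v_i=1$ is lost.

Let $h$ be live. For a successor $h'$, consider the legal moves $u'$ of Claimer
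that Challenger answers with $h'$. If there are none, then $h'$ is lost and we
put $m(h')=1$. Otherwise $h'$ is live, and $m(h')$ is the infimum of $u'(h')$ over
these moves. We claim that $F_h(m)\le u(h)$. If not, then $\max(m-\delta,0)$ is a
legal move for some $\delta>0$, and Challenger's answer to it contradicts the
definition of $m$. For each live $h'$, extend the partial play by a move $u'$
answered by $h'$, and put $u(h')=u'(h')$. By continuity we can take these labels so
close to $m$ that $F_h(u)\le u(h)+\epsilon_h$. No infinite branch of live
lineages is in $W$.

At $h$, Adam plays optimally in the matrix defining $F_h(u)$. Define $Z_k$ as
before, but let it be $0$ once a lost object has appeared. The conditional
expectation of $Z_{k+1}$ is at least $Z_k-\sum\epsilon_h$, where the sum is over
generation $k$. So $\mathbb{E}Z_k\ge Z_0-\epsilon/2$. Hence the closed event that
no lost object ever appears has probability at least $Z_0-\epsilon/2$. On this
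event Adam wins.

In both constructions $Z_0$ can be made arbitrarily close to
$\prod_i(1-v_i)^{\mu_i}$.
\end{proof}

For parity objectives we use a simpler game $\mathcal{F}_h(T,b)$, where $h$, $T$
and $b$ are as in Definition~\ref{def:nested}. Its positions are pairs $(i,t)$
with $0<t\le1$. If $i\notin T$, play stops, and Claimer wins iff $t<b_i$. If
$i\in T$, Claimer chooses $y\in[0,1]^n$ with $h_i(y)>t$, Challenger chooses $j$
with $y_j>0$, and play moves to $(j,y_j)$. A player who cannot move loses.
Claimer wins an infinite play iff it satisfies the parity condition.

\begin{lemma}\label{lem:game}
If $h$ is continuous and monotone, then Claimer wins $\mathcal{F}_h(T,b)$ from
$(i,t)$ if $t<\sol_h(T,b)_i$, and Challenger wins otherwise.
\end{lemma}
\begin{proof}
We use induction on $|T|$. The case $T=\emptyset$ is trivial. Let $D$ be as in
Definition~\ref{def:nested} and let $s=\sol_h(T,b)$. The game is determined.
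Since its inequalities are strict, there is a vector $w$ such that Claimer wins
from $(i,t)$ exactly when $t<w_i$. For $i\in T$ she wins iff there is a $y$ with
$h_i(y)>t$ in which every $y_j$ is $0$ or less than $w_j$. By continuity this
gives $w_i=h_i(w)$. Stopping play when it enters $D$ shows that the same positions
are winning in $\mathcal{F}_h(T\setminus D,w)$, so $w=\sol_h(T\setminus D,w)$ by
induction. Thus $w_D$ is a fixed point of the outer map.

If the priority of $D$ is even, it follows that $w\le s$. Conversely, Claimer can
keep the invariant $t<s_i$. In $D$ she plays $\lambda s$ with $\lambda$ slightly
below $1$, and between visits to $D$ she uses a winning strategy for
$\mathcal{F}_h(T\setminus D,s)$. She wins whether $D$ is visited finitely or
infinitely often. So $w\ge s$.

If the priority is odd, it follows that $w\ge s$. Conversely, Challenger can keep
the invariant $t\ge s_i$. In $D$, a move with $h_i(y)>t\ge h_i(s)$ has $y_j>s_j$
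for some $j$, and he chooses this $j$. Between visits to $D$ he uses a winning
strategy for $\mathcal{F}_h(T\setminus D,s)$. So $w\le s$.
\end{proof}

\begin{theorem}\label{thm:nested}
For a parity objective, the value vector is $v=\sol([n],\mathbf{0})$. In
particular $v=f(v)$.
\end{theorem}
\begin{proof}
The winner of $\mathcal{F}_f([n],\mathbf 0)$ also wins the game in the proof of
Theorem~\ref{thm:det}. Claimer turns a move $y$ into the labelling that gives
$y_j$ to all successors of type $j$. Challenger reads a labelling $u$ as the move
$y$, where $y_j$ is the largest label of a successor of type $j$ (or $0$ if there
is none), and answers with a successor that attains the chosen $y_j$. Now apply
Lemma~\ref{lem:game}.
\end{proof}

Since we shall take logarithms, we need to compare $\sol$ with $\sol^\eta$, which
is at least $\eta$ on $T$.

\begin{lemma}\label{lem:compare}
Let $T$ and $B$ be disjoint sets of types.
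\begin{enumerate}[label=(\alph*)]
\item The support of $\sol(T,b)$ depends on $b$ only through $(\supp b)\setminus T$.
\item $\sol^\eta(T,\one_B)$ is monotone in $\eta$, $T$ and $B$. So the following
limit exists and is monotone in $T$ and $B$:
\[
\omega(T,B):=\lim_{\eta\to0}\sol^\eta(T,\one_B).
\]
\item If $S=\supp\sol(T,\one_B)$, then $\sol(T,\one_B)\le\omega(T\cap S,B)$.
\item If $T'\subseteq T$, $b$ vanishes on $T\setminus T'$, and $\sol(T,b)\ge\eta$
on $T'$, then $\sol^\eta(T',b)\le\sol(T,b)$.
\item The value vector satisfies $v=\omega(\supp v,\emptyset)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:game}. For (a), multiplying all moves of Claimer by
$\lambda\le1$ keeps them legal, by Proposition~\ref{prop:circuit}. So
$\sol(T,\lambda b)\ge\lambda\sol(T,b)$, and (a) follows by monotonicity in $b$.
In (b), a winning strategy of Claimer remains winning when $\eta$, $T$ or $B$
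grows. In (c), her winning strategy only visits types in $S$. In (d), she follows
her strategy for $\sol^\eta(T',b)$. Its moves are legal for $f$ as long as
$t\ge\eta$, and a position with $i\in T'$ and $t<\eta$ is winning in
$\mathcal{F}_f(T,b)$ by assumption. Part (e) follows from (c), and from (d) with
$\eta$ small.
\end{proof}

\section{Simulating positive circuits by finite-state games}\label{sec:sim}

In this section we show that a finite-state game can locate the fixed point of a
positive circuit that is a contraction for $\dist$. We need three lemmas. The
first two show that a finite-state game can enforce monotone equations between
the differences of its values. The third computes logarithms.

An \emph{averaging circuit} has inputs, constants $0$ and $\pm2^k$, convex
combinations with rational weights given in binary, and $\Val$ gates. It is
nonexpansive in the maximum norm, as a function of its inputs and constants
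together.

\begin{lemma}\label{lem:average}
Given a monotone circuit $C$ and powers of two $K\ge1\ge\xi$, one can construct in
P-time an averaging circuit $C'$ and a power of two $\rho\le1$ such that
$|C'(x)-\rho C(x)|\le\rho\xi$ whenever $\|x\|_\infty\le K$.
\end{lemma}
\begin{proof}
Let $\Lambda\ge2$ be a power of two that bounds all scalars of $C$. Rescale the
$k$-th gate by $\Lambda^{-k}$, and let $\rho$ be the scale of the output. The
rescaled gates can be computed from the inputs and $0,\pm1$ by $\Val$ gates,
convex combinations, and multiplications by $2^{-e}$ with $e\ge0$. Let $s$ be the
number of gates of this circuit. All its values lie in $[-K,K]$.

It remains to replace the multiplications. For $e\le3$ use a convex combination
with $0$. For $e\ge4$ put $\nu=2^{3-e}$, and let $\Omega\ge4sK^2/(\rho\xi)$ be a
power of two. For $|t|\le2K$, formula (\ref{eq:2x2}) gives
\[
\Val\left(\frac14\begin{bmatrix}\Omega-\nu\Omega+t&\ \nu\Omega-\Omega\\-\nu\Omega&\nu\Omega\end{bmatrix}\right)
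=\frac{2^{-e}\,t}{1+t/(2\Omega)} .
\]
The entries are convex combinations of $t$, $0$, $\pm\Omega$ and $\pm\nu\Omega$.
The right side is within $4K^2/\Omega$ of $2^{-e}t$. The exact gates are
nonexpansive, so the errors add up to at most $4sK^2/\Omega\le\rho\xi$. In
particular all computed values stay in $[-2K,2K]$.
\end{proof}

\begin{lemma}\label{lem:network}
Let $C_1,\dots,C_m$ be monotone circuits with $m+1$ inputs, and let
$R_1,\dots,R_m\ge1\ge\xi$ be powers of two. One can construct in P-time a
finite-state game with states $s_1,\dots,s_m$, and a power of two $\sigma$, with
the following property. For any solution $z$, put
\[
x_0=0,\qquad x_u=\big(z(s_u)-\tfrac12\big)/\sigma,\qquad
c_u=C_u(x_0-x_u,\dots,x_m-x_u).
\]
Then for all $u\in[m]$ we have $|x_u|\le2R_u$, and
\begin{equation}\label{eq:balance}
x_u>-R_u\ \Longrightarrow\ c_u\ge-\xi,\qquad\qquad
x_u<R_u\ \Longrightarrow\ c_u\le\xi .
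\end{equation}
\end{lemma}
\begin{proof}
In this proof the ``value'' of a state is its coordinate in $z$. A new state can
be given as its value any convex combination, or $\Val$ of any matrix, of values
of other states. Let $s_0$ move to $\top$ and $\bot$ with probability $1/2$ each.

\emph{Small constants.} Take a state, called the \emph{base}, with value
$\beta\in(0,1)$. For an integer $e\ge1$ let $U_e=\beta/(1-(1-\beta)^e)$. Then
$U_1=1=z(\top)$, and by (\ref{eq:2x2})
\[
\Val\begin{bmatrix}U_e&\beta\\0&U_{e'}\end{bmatrix}
=\frac{U_eU_{e'}}{U_e+U_{e'}-\beta}=U_{e+e'} .
\]
So $O(\log e)$ states produce the value $U_e$, whose offset from the base is
\begin{equation}\label{eq:offset}
U_e-\beta=2^{-e-1}\cdot\frac{2\beta\,(2-2\beta)^e}{1-(1-\beta)^e}.
\end{equation}
The dual gadget on the same base has as its offset the negative of
(\ref{eq:offset}), with $1-\beta$ in place of $\beta$.

\emph{Parameters.} Let $K=4\max_uR_u$. Apply Lemma~\ref{lem:average} to each
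$C_u$, with $K$ and $\xi/2$, to get $C'_u$ and $\rho_u$. Choose an integer $J$
such that $2^J\ge K$, all $\rho_u\xi$ are at least $2^{-J}$, and all constants
$\pm2^k$ of the $C'_u$ have $|k|\le J$. Let $\sigma=2^{-E}$, where $E$ is a
sufficiently large constant multiple of $J$. The integers $J$ and $E$ have
polynomially many bits.

\emph{The game.} With base $s_0$ and $2^{-e-1}=\sigma R_u$, the offset
(\ref{eq:offset}) lies in $[\sigma R_u,2\sigma R_u]$. Let $\mathit{hi}_u$ be the
resulting state and $\mathit{lo}_u$ its dual. Next turn each gate of $C'_u$ into a
state. The inputs are $s_0,\dots,s_m$, the constant $0$ is $s_u$, and a constant
$\pm2^k$ is the gadget (or its dual) with base $s_u$ and $2^{-e-1}=\sigma2^k$.
Call the output state $\mathit{out}_u$. Finally, define $s_u$ by
\begin{equation}\label{eq:clamp}
z(s_u)=\max\big(z(\mathit{lo}_u),\ \min(z(\mathit{out}_u),z(\mathit{hi}_u))\big).
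\end{equation}

\emph{Analysis.} By (\ref{eq:clamp}) we have $|x_u|\le2R_u$. So $\beta=z(s_u)$
satisfies $|2\beta-1|\le\sigma K$, and the fraction in (\ref{eq:offset}) is
$1+O(E\,2^{J-E})$. Measure all values as offsets from $\beta$, in units of
$\sigma$. Convex combinations and $\Val$ commute with this change of coordinates.
The inputs of $C'_u$ are then exactly the numbers $x_{u'}-x_u\in[-K,K]$. Each
constant has error $O(E\,2^{2J-E})$, which is at most
$2^{-J-1}\le\rho_u\xi/2$. Therefore
\[
\Big|\frac{z(\mathit{out}_u)-z(s_u)}{\sigma\rho_u}-c_u\Big|\le\xi .
\]
If $x_u>-R_u$, then $z(s_u)>z(\mathit{lo}_u)$, and (\ref{eq:clamp}) gives
$z(\mathit{out}_u)\ge z(s_u)$. If $x_u<R_u$, then $z(s_u)<z(\mathit{hi}_u)$, and
(\ref{eq:clamp}) gives $z(\mathit{out}_u)\le z(s_u)$. This proves
(\ref{eq:balance}).
\end{proof}

Let $\ell(w)=\frac2\pi\ln w$.

\begin{lemma}\label{lem:log}
Given powers of two $M\ge2$ and $\xi\le1$, one can construct in P-time a monotone
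circuit $L$ with $|L(w)-\ell(w)|\le\xi$ for all $w\in[1/M,M]$.
\end{lemma}
\begin{proof}
Let $N=2^J$ be a sufficiently large constant multiple of $M/\xi$. The harmonic
mean $2ab/(a+b)$ of positive $a,b$ equals
$2\Val\left[\begin{smallmatrix}a&0\\0&b\end{smallmatrix}\right]$.

We first approximate the geometric mean. Replacing $(a,b)$ by its arithmetic and
harmonic means $(a',b')$ preserves the product. With $r=|\ln(a/b)|$ we have
\[
0\le\ln(a'/b')=2\ln\cosh(r/2)\le\min(r,\,r^2/4).
\]
Suppose that $|\log_2(a/b)|\le2^k$, where $k\ge2$. After this step, divide $a'$
and multiply $b'$ by the scalar $2^{2^{k-2}}$. The product is unchanged, and the
bound now holds with $k-1$. When $k=1$ is reached, continue without rescaling.
Then $r/4<1/2$, and each step replaces $r/4$ by at most its square. So
$O(\log J)$ gates compute $\sqrt{ab}$ within distance $N^{-2}$ in the metric
$\dist$, for all $a,b$ whose ratio lies in $[N^{-3},N^3]$.

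Now consider the iteration $(a,b)\mapsto(\sqrt{ab},\,2ab/(a+b))$, started at
$(x,1)$. On the reciprocals this is the arithmetic--geometric mean iteration. So
its limit is $H(x)=1/\AGM(1,1/x)$, which lies between the two numbers at every
step. We use the classical estimate $\pi/(2\AGM(1,t))=\ln(4/t)+O(t)$ for
$0<t\le1$ \cite[Chapter~7]{BB87}. It gives
\[
H(x)=\ell(4x)+O(1/x)\qquad(x\ge1).
\]
A step replaces $r$ by $\ln\cosh(r/2)\le\min(r/2,r^2/8)$. So for
$1\le x\le N^2$ we have $r\le N^{-2}$ after $O(\log J)$ steps. Run these steps
with the approximate geometric mean. The exact step is nonexpansive for $\dist$,
so the errors add up, and all ratios stay in $[N^{-3},N^3]$. As $H(x)=O(J)$, we get
a monotone circuit $\widetilde H$ with $|\widetilde H(x)-H(x)|=O(J\log J/N^2)$ on
$[1,N^2]$.

Let $L(w)=\widetilde H(Nw)-\widetilde H(N)$. This is a monotone circuit, because
$-\widetilde H(N)=\widetilde H^\circ(-N)$. Its error on $[1/M,M]$ is $O(M/N)$,
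which is at most $\xi$.
\end{proof}

\begin{theorem}\label{thm:sim}
Let $\eta,\gamma,\theta\le1$ be powers of two. Let
$g:\real_{>0}^k\to[\eta,1/\eta]^k$ be given by a positive circuit, and suppose that
$\dist(g(y),g(y'))\le(1-\gamma)\dist(y,y')$ for all $y,y'$. Suppose that its fixed
point $y^*$ has $|\ln y^*_1|\ge\theta$. One can construct in P-time a
finite-state game with a state $s$ such that every solution has $z(s)>1/2$ if
$y^*_1>1$, and $z(s)<1/2$ if $y^*_1<1$.
\end{theorem}
\begin{proof}
Let $R$ be the least power of two with $R\ge\log_2(4/\eta)$, so that
$R\ge\ell(4/\eta)$. Put
\[
\xi=\gamma\theta/64,\qquad M=2^{32R},\qquad\kappa=\xi/M .
\]
These powers of two have polynomial size, and $\ell(M)\ge10R+2$. Take $L$ from
Lemma~\ref{lem:log}.

We apply Lemma~\ref{lem:network} with variables $x_i$ of radius $R$, for
$i\in[k]$, and variables $x_{ij}$ of radius $4R$, for $i\in[k]$ and
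$0\le j\le k$. Define $y_i$ by $\ell(y_i)=x_i$, so that $y_0=1$, and put
$w_{ij}=(x_{ij}-x_i)/\kappa$. The intention is that $w_{ij}\approx y_j/y_i$. The
circuits are
\[
c_{ij}=(x_j-x_{ij})-L(w_{ij}),\qquad\qquad
c_i=\widehat g_i(w_{i0},\dots,w_{ik})-1 .
\]
They have the required form. Indeed $-L(w_{ij})=L^\circ((x_i-x_{ij})/\kappa)$, and
$c_i$ is a monotone circuit in the differences $x_{ij}-x_i$. Fix any solution of
the resulting game.

We have $|x_j-x_{ij}|\le10R$. If $w_{ij}>M$, then $x_{ij}>x_i>-4R$, while
$c_{ij}\le10R-L(M)<-\xi$. This contradicts (\ref{eq:balance}). If $w_{ij}<1/M$,
then $x_{ij}<4R$, while $c_{ij}\ge-10R-L(1/M)>\xi$, again a contradiction. So
$w_{ij}\in[1/M,M]$, and hence $0<x_{ij}-x_i\le\xi$. Thus $|x_{ij}|<4R$, and
(\ref{eq:balance}) gives $|c_{ij}|\le\xi$. Together these bounds give
$|\ell(w_{ij})-(x_j-x_i)|\le3\xi$, and so $|\ln w_{ij}-\ln(y_j/y_i)|\le5\xi$.
Since $\widehat g_i$ is monotone and homogeneous,
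\begin{equation}\label{eq:drift}
\big|\ln(1+c_i)-\ln(g_i(y)/y_i)\big|\le5\xi .
\end{equation}

If $x_i\ge R$, then $g_i(y)/y_i\le1/4$, so $c_i<-\xi$. If $x_i\le-R$, then
$g_i(y)/y_i\ge4$, so $c_i>\xi$. Both cases contradict (\ref{eq:balance}). Hence
$|x_i|<R$ and $|c_i|\le\xi$. Now (\ref{eq:drift}) gives $\dist(y,g(y))\le7\xi$, so
$\dist(y,y^*)\le7\xi/\gamma<\theta$. Therefore $x_1$ has the same sign as
$\ln y^*_1$, and we take $s$ to be the state of $x_1$.
\end{proof}

\section{P-time reduction for extinction and reachability values}\label{sec:ext}

Fix a BCSG with priorities, and disjoint sets of types $T$ and $B$. We first
express $\omega(T,B)$ as a limit of fixed points of contractions. Let
$\eta,\epsilon_0,\dots,\epsilon_d\in(0,1)$, and let $\clip$ be the projection onto
$[\eta,1]$. For $y\in\real_{>0}^T$, let $\bar y\in[0,1]^n$ equal $\clip(y)$ on $T$
and $\one_B$ elsewhere. Put
\[
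\varphi_c(s)=s+\epsilon_c\quad(c\text{ even}),\qquad\quad
\varphi_c(s)=\frac{s}{1+\epsilon_cs}
=\Val\begin{bmatrix}s&0\\0&1/\epsilon_c\end{bmatrix}\quad(c\text{ odd}),
\]
and define
\[
g_j(y)=\clip\big(\varphi_{\pr(j)}(\max(\eta,f_j(\bar y)))\big)\qquad(j\in T).
\]
On $[\eta,1]$ we have $0<s\varphi'_c(s)/\varphi_c(s)\le1/(1+\eta\epsilon_c)$, and
the other operations are nonexpansive for $\dist$. So $g_j$ is monotone and
contracts $\dist$ by the factor $1/(1+\eta\epsilon_{\pr(j)})$. Let
$y(\eta,\epsilon)$ be the unique fixed point of $g$.

\begin{lemma}\label{lem:limit}
On $T$ we have
$\displaystyle\omega(T,B)=\lim_{\eta\to0}\ \lim_{\epsilon_d\to0}\cdots\lim_{\epsilon_0\to0}y(\eta,\epsilon)$.
\end{lemma}
\begin{proof}
Fix $\eta$, and let $T_c$ be the set of types in $T$ of priority at most $c$. Give
the coordinates in $T\setminus T_c$ values $b$ in $[\eta,1]$. Let
$Y^\epsilon_c(b)$ be the vector obtained by solving the equations $y_j=g_j(y)$,
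$j\in T_c$. As $g$ is a contraction, $Y^\epsilon_c$ is nonexpansive in $b$. We show
by induction on $c$ that its iterated limit in $\epsilon_0,\dots,\epsilon_c$ is
$Y_c(b)=\sol^\eta(T_c,b)$, where $b$ is extended by $\one_B$ outside $T$. This is
trivial for $c=-1$, and the case $c=d$ gives the lemma.

Let $D=T_c\setminus T_{c-1}$. The $D$-part of $Y^\epsilon_c(b)$ is the fixed point
of $y\mapsto g_D(Y^\epsilon_{c-1}(b,y))$. The contraction factor of this map does
not depend on $\epsilon_0,\dots,\epsilon_{c-1}$. If maps with a common contraction
factor converge pointwise, then so do their fixed points. So the inner limits
lead to the fixed point $y^{\epsilon_c}$ of $\clip\circ\,\varphi_c\circ O$, where
$O$ is the outer map of Definition~\ref{def:nested} for $\sol^\eta(T_c,b)$. The
map $O$ is monotone, takes values in $[\eta,1]^D$, and is nonexpansive there.

If $c$ is even, then $\clip\circ\,\varphi_c\circ O\ge O$. So $y^{\epsilon_c}$ is at
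least the greatest fixed point of $O$. Every limit point of $y^{\epsilon_c}$ as
$\epsilon_c\to0$ is a fixed point of $O$. Hence $y^{\epsilon_c}$ converges to the
greatest one. If $c$ is odd, it converges in the same way to the least one. The
coordinates in $T_{c-1}$ converge accordingly, because $Y^\epsilon_{c-1}$ and
$Y_{c-1}$ are nonexpansive.
\end{proof}

\begin{proposition}\label{prop:omega}
Given a BCSG with priorities, disjoint sets $T,B$, a type $i$, a rational
$p\in[0,1]$ and a relation $\bowtie\ \in\{<,\le,\ge,>\}$, one can construct in
P-time a finite-state game with a state whose value is $>1/2$ if
$\omega(T,B)_i\bowtie p$, and $<1/2$ otherwise.
\end{proposition}
\begin{proof}
Write $\omega_i=\omega(T,B)_i$. We may assume that $i\in T$. We first replace the
limit in Lemma~\ref{lem:limit} by one explicit choice of parameters. Introduce a
further parameter $\delta$, and let
$(\zeta_1,\dots,\zeta_m)=(\delta,\eta,\epsilon_d,\dots,\epsilon_0)$.

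For $a\in\{\pm\frac12,\pm2\}$, consider the condition
$y_i(\eta,\epsilon)>p+a\delta$ on $\zeta$. It is expressed by an existential
formula over the reals of polynomial size and bounded degree, with variables for
the fixed point, the gates, and optimal strategies in each matrix. Eliminating
one block of quantifiers \cite[Theorem~14.16]{BPR06} turns it into a Boolean
combination of sign conditions on integer polynomials in $\zeta$. These have
degree at most $\Delta$ and coefficients of absolute value at most $2^\Delta$,
where $\log_2\Delta$ is a fixed polynomial in the input size. We need only this
bound, and do not compute the polynomials.

Let $Q=(m+3)\Delta$ and $\zeta_0=1/2$. Call $\zeta$ \emph{steep} if
$0<\zeta_j\le\zeta_{j-1}^Q$ for all $j$. In a non-zero polynomial as above, take
the monomial that is lexicographically least in the exponents of
$\zeta_m,\dots,\zeta_1$. At a steep point, the ratio of any other monomial to
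this one is at most $\zeta_j\zeta_{j-1}^{-\Delta}\le2^{\Delta-Q}$, where $j$ is the
largest index at which the exponents differ. There are at most $2^{m\Delta}$
monomials, so the chosen one determines the sign. Hence each of our four conditions has the same
truth value at all steep points.

By Lemma~\ref{lem:limit}, for every small $\delta$ there is a steep point with
$|y_i-\omega_i|<\delta/2$: choose $\eta,\epsilon_d,\dots,\epsilon_0$ small enough
in this order. So at \emph{every} steep point,
\begin{align*}
\omega_i>p&\ \Longrightarrow\ y_i>p+2\delta, &
\omega_i\le p&\ \Longrightarrow\ y_i\le p+\delta/2,\\
\omega_i\ge p&\ \Longrightarrow\ y_i>p-\delta/2, &
\omega_i<p&\ \Longrightarrow\ y_i\le p-2\delta .
\end{align*}
Take $\zeta_j=2^{-Q^j}$. These powers of two have polynomial size. So $g$ is given
by a positive circuit of polynomial size, and it contracts by $1-\gamma$, where
$\gamma=\eta\epsilon_0/2$.

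Add to $g$ a new first coordinate $\psi(g_i(y))$. To test $\omega_i\ge p$, where
we may assume $p>0$, take $\psi(s)=(s+\delta)/p$. To test $\omega_i>p$, take
$\psi(s)=s/(p+\delta)$. This is $s/\delta$ if $p=0$, and
$\Val\left[\begin{smallmatrix}s/p&0\\0&s/\delta\end{smallmatrix}\right]$
otherwise. In each case $\psi$ is a positive circuit, so the extended map has the
same contraction factor. Its values lie in $[\eta',1/\eta']$ for a power of two
$\eta'$ of polynomial size. The new coordinate of the fixed point is $\psi(y_i)$.
It exceeds $1$ exactly when the test holds, and $|\ln\psi(y_i)|\ge\delta/8$.

Theorem~\ref{thm:sim} now gives the game for $\ge$ and $>$. Since that theorem
speaks of all solutions, the dual game serves for $<$ and $\le$.
\end{proof}

\begin{theorem}\label{thm:equiv}
The following problems, for a BCSG started from one object of a given type, are
P-time many-one equivalent to \CSG:
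\begin{enumerate}[label=(\roman*)]
\item whether the extinction value is at least a given rational;
\item whether the reachability value is at least a given rational;
\item whether the extinction value is $1$.
\end{enumerate}
Moreover, \CSG\ is P-time many-one reducible to almost-sure extinction.
\end{theorem}
\begin{proof}
For extinction, Eve's value vector $v$ is the greatest fixed point of $f$. The
vector $\omega([n],\emptyset)$ is at least $v$, and by continuity it is a fixed
point of $f$. So it equals $v$. For reachability, $v$ is the limit of the iterates
of $f$ on the indicator vector of the target. So its support $S$ is the least set
that contains the target and is closed under $\Pre$. This set is computable in
P-time, and $v=\omega(S,\emptyset)$ by Lemma~\ref{lem:compare}(e). Thus
Proposition~\ref{prop:omega} reduces (i)--(iii) to \CSG.

Conversely, \CSG\ is a special case of (ii), and also of (i) if we let $\top$ have
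no children. For the qualitative problems we use the construction of \cite{EY08}.
By what we have just proved, we may assume that the instance asks whether
$r_s>1/2$ or $r_s<1/2$, where $r$ is the value vector of a finite-state game. Let
Adam control the player who wants to reach $\top$. Let $\top$ have no children,
and let every state of value $0$ have two children of type $s$.

If $r_s<1/2$, then $y=\lambda(\one-r)$ satisfies $y\le f(y)$ for small
$\lambda>0$. So $v_s\ge y_s>0$, and the extinction value is less than $1$. If
$r_s>1/2$, let Adam use a memoryless strategy that is $\epsilon$-optimal from every
state \cite{Everett57}, with $\epsilon$ smaller than $r_s-1/2$ and than all
positive values. Each copy of the finite-state game then ends almost surely, and it
starts at most $2(1-r_s+\epsilon)<1$ new copies in expectation. So extinction is
almost sure.
\end{proof}

\section{P-time reduction for parity values}\label{sec:parity}

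By Lemma~\ref{lem:compare}(e) and Proposition~\ref{prop:omega}, it remains to
find the support of $v$. This is a real issue: a supercritical population can
amplify an arbitrarily small $\eta$, so $\omega([n],\emptyset)$ may be much larger
than $v$. We show that the support is itself a Boolean nested fixed point.

Let $D_c$ be the set of types of priority $c$, and from now on let
$T_c=D_0\cup\dots\cup D_c$. For $B$ disjoint from $T_c$, let
$S_c(B)=\supp\sol(T_c,\one_B)$. Thus $S_{-1}(B)=B$ and $\supp v=S_d(\emptyset)$.

\begin{lemma}\label{lem:support}
If $c$ is odd, then $S_c(B)$ is the least fixed point of
\[
Z\longmapsto S_{c-1}\big(B\cup(D_c\cap\Pre(Z))\big).
\]
If $c$ is even, then $S_c(B)$ is the greatest fixed point of
\[
Z\longmapsto S_{c-1}\big(B\cup(D_c\cap Z)\big)\ \cap\ \supp\omega(Z\cap T_c,B).
\]
\end{lemma}
\begin{proof}
Let $D=D_c$, $s=\sol(T_c,\one_B)$ and $S=\supp s$. Since $s=\sol(T_{c-1},s)$,
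Lemma~\ref{lem:compare}(a) gives $S=S_{c-1}(B\cup(D\cap S))$. Since
$s_D=f_D(s)$, we have $D\cap S=D\cap\Pre(S)$. By Lemma~\ref{lem:compare}(c),
$S\subseteq\supp\omega(S\cap T_c,B)$. So in both cases $S$ is a fixed point. Let
$Z$ be any fixed point.

Let $c$ be odd, and let $b$ be the indicator vector of $B\cup(D\cap\Pre(Z))$. The
vector $\sol(T_{c-1},b)$ has support $Z$, so the outer map sends $b_D$ to a vector
that is at most $b_D$. Its least fixed point $s_D$ is therefore at most $b_D$.
Hence $S\subseteq Z$.

Let $c$ be even. Put $T=Z\cap T_c$, $\omega=\omega(T,B)$ and
$b=\sol^\eta(T,\one_B)\ge\omega$. As $Z$ is a fixed point, $\supp\omega=Z=T\cup B$,
and by Lemma~\ref{lem:compare}(a) the vector $\sol(T_{c-1},\omega)$ is positive on
$Z$. Choose $\eta$ smaller than all its coordinates in $Z$. Then
$u=\sol(T_{c-1},b)$ exceeds $\eta$ on $Z$, and Lemma~\ref{lem:compare}(d) gives
$b=\sol^\eta(T\setminus D,b)\le u$. For $i\in D\cap Z$ we have
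$\eta<b_i=\max(\eta,f_i(b))$, so $b_i=f_i(b)\le f_i(u)$. For $i\in D\setminus Z$
we have $b_i=0$. So the outer map sends $b_D$ to a vector that is at least $b_D$.
Its greatest fixed point $s_D$ is therefore at least $b_D$. Hence $s\ge u$ and
$S\supseteq Z$.
\end{proof}

The next lemma is essentially the result of \cite{NF26}. Since we need the running
time as well as the number of queries, we derive it from the following
\emph{search theorem} (\cite{OAI26}, in the form of \cite[Theorem~2.5]{ACIT26}).
Let $\mathcal L:\mathbb{Z}^N\to\{\pm1\}^N$ be given by an oracle. Call a pair
$(\tau,b)$, with $\tau=\pm1$ and $b\in\{-R,\dots,R\}^N$, \emph{consistent} if
$\mathcal L_k(x)=\tau$ whenever $\tau(b_k-x_k)=\max_j\tau(b_j-x_j)\ge0$. Then one
can find, in deterministic time polynomial in $N$ and $\log R$, one vector $x$ such
that $\tau(b-x)\le\mathbf 0$ for all consistent pairs.

\begin{lemma}\label{lem:boolean}
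The nested solution of $Z=h(Z)$, for a monotone $h:\{0,1\}^N\to\{0,1\}^N$ given by
an oracle and priorities at most $d$, can be computed in time polynomial in $N$
and $d$.
\end{lemma}
\begin{proof}
Identify Boolean vectors with sets. The nested solution is the winning set $X$ of
the first player in the following parity game (see, e.g., \cite{BKMP19}): at $k$
she chooses a set $Z$ with $h_k(Z)=1$, and her opponent chooses the next position
in $Z$. Fix positional winning strategies. For $k\in X$ let $A_k$ be her choice,
so $h_k(A_k)=1$. For $k\notin X$ let $A_k$ be the set of all his answers, so
$h_k([N]\setminus A_k)=0$. In the graph with edges from each $k$ to $A_k$, no edge
enters or leaves $X$. The largest priority on a cycle is even in $X$, and odd
outside $X$.

Let $w_k=(-2N)^{\pr(k)}$ and $R=2(2N)^{d+1}+2$. Cycles in $X$ have positive weight
for $w$, and cycles outside $X$ have negative weight for $w+1$. Shortest and
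longest paths therefore give integers $b_k$ such that, for all $j\in A_k$,
\[
0<b_k<R\ \text{ and }\ b_k\le w_k+b_j\quad(k\in X),\qquad
-R<b_k<0\ \text{ and }\ b_k>w_k+b_j\quad(k\notin X).
\]
Let $\mathcal L_k(x)$ be $1$ if $x_k\le-R$, and $-1$ if $x_k\ge R$. Otherwise let
it be $1$ iff $h_k(\{j\mid x_j\ge x_k-w_k\})=1$. Let $b^+$ equal $b$ on $X$ and
$-R$ elsewhere. If $k\in X$ maximizes $b^+_k-x_k$, then $x_j\ge x_k-w_k$ for all
$j\in A_k$. So $(1,b^+)$ is consistent. In the same way $(-1,b^-)$ is consistent,
where $b^-$ equals $R$ on $X$ and $b$ elsewhere. The search returns $x$ with
$b^+\le x\le b^-$, and $X=\{k\mid x_k>0\}$.
\end{proof}

\begin{theorem}\label{thm:parity}
Given a BCSG with a parity objective, a type $i$ and a rational $p$, one can decide
whether $v_i<p$, $v_i=p$ or $v_i>p$ in P-time with an oracle for \CSG. In
particular this holds for limit-sure winning of either player.
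\end{theorem}
\begin{proof}
Take set variables $Z_0,\dots,Z_d\subseteq[n]$, and give the $n$ bits of $Z_c$
priority $c$. Let $B_d=\emptyset$. Let $B_{c-1}$ abbreviate
$B_c\cup(D_c\cap\Pre(Z_c))$ for odd $c$, and $B_c\cup(D_c\cap Z_c)$ for even $c$.
Let $Z_{-1}$ abbreviate $B_{-1}$. Consider the equations
\[
Z_c=Z_{c-1}\quad(c\text{ odd}),\qquad\quad
Z_c=Z_{c-1}\cap\supp\omega(Z_c\cap T_c,B_c)\quad(c\text{ even}).
\]
Their right sides are monotone by Lemma~\ref{lem:compare}(b). By
Proposition~\ref{prop:omega} they can be evaluated in P-time with the oracle. By
Lemma~\ref{lem:support} and induction on $c$, for any fixed $Z_{c+1},\dots,Z_d$
the nested solution of the remaining equations has $Z_c=S_c(B_c)$. So the nested
solution of the whole system has $Z_d=\supp v$. Compute it by
Lemma~\ref{lem:boolean}. Then compare $v_i=\omega(Z_d,\emptyset)_i$ with $p$, by
Proposition~\ref{prop:omega}.
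\end{proof}

\section{P-time reduction for almost-sure parity}\label{sec:as}

Fix a BCSG $G$ with a parity objective, and a set $U$ of types. An action of Adam
is \emph{$U$-safe} if, whatever Eve plays, every rule has \emph{all} its children
in $U$. An action of Eve is \emph{$U$-safe} if, whatever Adam plays, every rule has
\emph{some} child in $U$. When the player concerned has a $U$-safe action at every
type of $U$, we define the following games.

The game $G^U$ has the types $U$, and restricts Adam to $U$-safe actions. The game
$G_U$ consists of $G$ together with a \emph{queen} copy of each type in $U$, with
the same priority. At a queen, Eve is restricted to $U$-safe actions. In each rule
of a queen, the first child whose type is in $U$ is a queen, and all other children
are ordinary. Figure~\ref{fig:as} gives the two algorithms. ``Value'' always means
Eve's value.

\begin{figure}[ht]
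\noindent\textbf{Adam.} Initialize $U:=[n]$. Repeat until $U$ does not change:
\begin{enumerate}[nosep]
\item If some types in $U$ have no $U$-safe action for Adam, remove them from $U$.
\item Otherwise, remove from $U$ all types that have positive value in $G^U$.
\end{enumerate}
\medskip
\noindent\textbf{Eve.} Initialize $U:=\supp v$. Repeat until $U$ does not change:
\begin{enumerate}[nosep]
\item If some types in $U$ have no $U$-safe action for Eve, remove them from $U$.
\item Otherwise, remove from $U$ all types whose queen has value $0$ in $G_U$.
\end{enumerate}
\caption{Algorithms for the set of types from which a player wins almost-surely.}
\label{fig:as}
\end{figure}

\begin{theorem}\label{thm:as}
The algorithms in Figure~\ref{fig:as} run in P-time with an oracle for \CSG. The
final set $U$ is the set of types from which the player wins almost-surely.
\end{theorem}
\begin{proof}
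The time bound follows from Theorem~\ref{thm:parity}.

Suppose that play starts in the final set $U$. Adam plays $G^U$, where every
population has value $0$. Eve plays $G_U$ from a queen, so there is always a queen,
and all queens have positive value. In both cases Theorem~\ref{thm:det} gives,
from every population that can arise, a strategy and a closed winning event whose
probability is at least a fixed positive constant. If the event fails, the player
sees this after finitely many generations and starts again from the current
population. Almost surely some attempt succeeds. Parity ignores finite prefixes,
so the player wins almost-surely.

For the converse we use the following observation. Call a history
\emph{consistent} with a strategy if that strategy gave positive probability to
each move of its owner. Such a history has positive probability against some
opposing strategy. So an almost-surely winning strategy continues to win
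almost-surely after every consistent history.

\emph{Adam.} Let $U^*$ be the set of types from which he wins almost-surely. If he
wins almost-surely from a population, then he does so from each of its objects
alone, by simulating the others privately. So an almost-surely winning strategy
only meets types in $U^*$, and only uses $U^*$-safe actions. It is therefore a
strategy in $G^U$ whenever $U\supseteq U^*$. Hence no type of $U^*$ is ever
removed.

\emph{Eve.} Let $U_k$ be the set at the start of iteration $k\ge1$. Give
\emph{rank} $k$ to the types removed in that iteration, and rank $0$ to the types
of value $0$ in $G$. Suppose that she has an almost-surely winning strategy $\tau$
from some population $\mu$ of ranked types. Choose $\mu$ so that its multiset of
positive ranks is minimal in the multiset order. In this order a multiset decreases
when an element is replaced by finitely many smaller ones, and the order is
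well-founded.

Consider a history consistent with $\tau$ whose population has only ranked types
and the same multiset of positive ranks. We claim that $\tau$ then plays only
$U_k$-safe actions at objects of rank $k\ge1$. Consider what can happen at each
object.
\begin{itemize}[nosep]
\item At rank $0$, the equation $v=f(v)$ gives Adam an action after which all
children have rank $0$.
\item If Eve plays a $U_k$-safe action at rank $k$, then the type was removed in
step 2. The same equation for $G_{U_k}$ gives Adam an action after which one child
has rank $k$ and all others have rank $0$.
\item If she plays an unsafe action at rank $k$, then some action of Adam and some
rule produce only children of rank less than $k$.
\end{itemize}
So an unsafe action would lead to a consistent history with a smaller multiset.
This contradicts minimality, and proves the claim.

In particular, all positive ranks in $\mu$ come from step 2. Let $\widehat G$ be
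the union of the corresponding games $G_{U_k}$. Start it from $\mu$, with each
object of rank $k\ge1$ made a queen of $G_{U_k}$. By Theorem~\ref{thm:det} this
population has value $0$. Let Eve follow $\tau$ as long as all objects have value
$0$ in $\widehat G$. During this time the ordinary objects have rank $0$, and each
queen is followed by exactly one queen of the same rank. So by the claim the moves
of $\tau$ are legal in $\widehat G$. As soon as an object of positive value
appears, Eve switches to a strategy that wins with probability at least $q$, where
$q>0$ is smaller than all positive values in $\widehat G$. The event that she never
switches and loses has probability $0$, because $\tau$ wins almost-surely. So she
wins with probability at least $q$ against every strategy of Adam, a contradiction.
\end{proof}

\begin{corollary}
For BCSGs with parity objectives, the threshold problem and the limit-sure and
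almost-sure problems of both players lie in every class that contains \CSG\ and is
closed under P-time Turing reductions. In particular they lie in
$\exists\real\cap\forall\real$. The almost-sure and the limit-sure extinction
problems are P-time Turing equivalent to each other and to \CSG.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:equiv}, \ref{thm:parity} and~\ref{thm:as}. The problem
\CSG\ is in $\exists\real\cap\forall\real$ by \cite{AC26}. This class is closed
under P-time Turing reductions, since one can guess all oracle answers together
with their real certificates.
\end{proof}

\end{document}
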